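\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp Conditioning of Random Block Subdictionaries with an Application to Block-Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable inference in a block-sparse linear model requires the active blocks of the dictionary to be well conditioned. For an incoherent $n\times p$ dictionary $\Phi$ with $r$ blocks, Bajwa, Duarte, and Calderbank proved that most sets of $k$ blocks have this property when $k$ is at most a small multiple of $\min\{1/\overline{\mu}_B^2,\,r/\|\Phi\|_2^2\}/\log p$, where $\overline{\mu}_B$ is the quadratic-mean block coherence. This paper shows that $k\le r/(100\|\Phi\|_2^2)$ suffices under the same incoherence condition. The logarithm and $\overline{\mu}_B$ both disappear, and the new range is optimal up to a constant for every such dictionary. The result follows from a finer estimate that is asymptotically exact. In particular, the extreme singular values of random subframes of proportional size converge to the edges of the MANOVA law for all unit-norm tight frames of coherence $o(1/\log p)$. The conditioning bound is also extended to dependent supports and applied to exact recovery. For sufficiently incoherent tight frames, basis pursuit is shown to recover every signal on a random support of size $cn/\log(ep/n)$.
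\end{abstract}

\begin{IEEEkeywords}
Block-sparse recovery, coherence, MANOVA law, random block subdictionaries, spread measures, tight frames
\end{IEEEkeywords}

\section{Introduction}
In the linear model $y=\Phi\beta$, an $n\times p$ dictionary $\Phi$ with $n<p$ determines a sparse vector $\beta$ stably only if the columns that $\beta$ uses are well conditioned. Coherence certifies this for all supports at once, but for redundant dictionaries only up to about $\sqrt n$ columns. One can go much further by asking only that \emph{most} supports be well conditioned.

The standard result of this kind is due to Tropp \cite{TroppACHA,TroppCRAS}. If $\Phi$ has unit-norm columns and coherence at most $c/\log p$, then most sets of $cp/(\|\Phi\|_2^2\log p)$ columns are well conditioned. Chr\'etien and Darses \cite{CD} improved the constants, and Ruetz and Schnass \cite{RS} allowed nonuniform sampling; see \cite{Schnass} for recent work on coherent dictionaries. Bajwa, Duarte, and Calderbank \cite{BDC} treated dictionaries made of $r$ blocks of $m$ columns, in a framework later used for the group lasso in \cite{Ely}. Under a block incoherence condition, their main theorem (in its revised form) says that most sets of $k$ blocks are well conditioned if
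\begin{equation}\label{eq:old}
k\le \min\left\{\frac{c_0}{\overline{\mu}_B^2\log p},\ \frac{c_0'\,r}{\|\Phi\|_2^2\log p}\right\}.
\end{equation}
For uniform sampling from tight frames with $p\ge2n$, the bounds of \cite{TroppACHA,TroppCRAS,CD,RS,BDC} all stop at $O(n/\log p)$ columns.

For $m=1$, there is evidence that more is true. Restricted invertibility \cite{BT87} supplies \emph{one} well-invertible set of $cp/\|\Phi\|_2^2$ columns. Random paving \cite{BT91,TroppPaving} gives most sets of $(c/\|\Phi\|_2^2)^{2+2/\omega}p$ columns, for large $p$, under the stronger coherence bound $(\log p)^{-1-\omega}$. Spikes and sines are treated in \cite{TroppSpikes}. Haikin, Zamir, and Gavish \cite{HZG} observed that random subframes of many tight frames have MANOVA spectra. The bulk limit was proved in \cite{MMP,Kunisky}, where convergence of the extreme eigenvalues was left open.

\subsection{Our Contributions}
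Our first contribution replaces \eqref{eq:old} by $k\le r/(100\|\Phi\|_2^2)$ with no added hypothesis (Theorem~\ref{thm:main}). For a tight frame this means $n/100$ columns, whatever the block size and the redundancy. To our knowledge the result is new even for $m=1$.

Second, we locate the spectrum precisely, assuming only a restricted isometry property of logarithmic order (Theorem~\ref{thm:sharp}). Matching converses show that the range of $k$, the order of the coherence condition, and the spectral edges cannot be improved (Theorem~\ref{thm:opt}).

Third, we extend the conditioning bound to dependent supports (Theorem~\ref{thm:spread}). This yields recovery guarantees for deterministic dictionaries in which the sparsity loses only a logarithm of $\|\Phi\|_2$, rather than of $p$ (Theorem~\ref{thm:rec}).

\subsection{Notational Convention and Organization}
We write $[r]=\{1,\dots,r\}$, and $\|\cdot\|_2$ for the Euclidean and spectral norms. Logarithms are natural. The dictionary $\Phi=[\Phi_1~\dots~\Phi_r]$ has $r\ge2$ blocks of size $n\times m$, so $p=rm$, and its columns have unit norm. It may be complex in Section~\ref{sec:cond} and is real in Section~\ref{sec:rec}. We put
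\[
G:=\Phi^*\Phi,\qquad K:=\|\Phi\|_2^2\ge1 .
\]
A tight frame has $\Phi\Phi^*=K\,\Id$ and $K=p/n$. For a vector $v$, we write $v_i$ for its $i$th block and $\|v\|_{2,1}=\sum_i\|v_i\|_2$. For $T\subset[r]$, $\Phi_T$ and $v_T$ keep the blocks in $T$. A \emph{$\delta$-Bernoulli set} contains each $i\in[r]$ independently with probability $\delta$.

Section~\ref{sec:cond} contains the conditioning results and Section~\ref{sec:rec} the application. Section~\ref{sec:conc} concludes, and the appendices hold the remaining proofs.

\section{Conditioning of Random Block Subdictionaries}\label{sec:cond}
Let $S$ be a uniformly random $k$-subset of $[r]$, where $1\le k<r$, and let $X=\Phi_S$.

\subsection{Main Results}
\begin{defi}[Block coherences \cite{BDC}]
Set
\[
\mu_I:=\max_i\|\Phi_i^*\Phi_i-\Id\|_2,\quad
\mu_B:=\max_{i\ne j}\|\Phi_i^*\Phi_j\|_2,\quad
\overline{\mu}_B^2:=\max_j\frac1{r-1}\sum_{i\ne j}\|\Phi_i^*\Phi_j\|_2^2 .
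\]
The \emph{block incoherence condition} (BIC) with parameters $(c_1,c_2)$ asks that $\mu_I\le c_1$ and $\mu_B\le c_2/\log p$.
\end{defi}

\begin{thm}\label{thm:main}
Suppose that $\mu_I\le1/12$ and
\[
k\le\frac{r}{100\,\|\Phi\|_2^2}.
\]
Then all $km$ singular values of $X$ lie in $[\sqrt{1/2},\sqrt{3/2}\,]$, except with probability at most $32km\cdot4^{-1/(12\mu_B)}$. Under the BIC with parameters $(1/12,1/60)$, this probability is at most $p^{-5}$.
\end{thm}

The proof in \cite{BDC} requires $3c_1+48c_2\le1/4$ and a constant $c_0'<1/100$, so Theorem~\ref{thm:main} covers every case treated there. We deduce it from a more precise statement.

\begin{defi}[Block isometry constants]
Set $\Delta(T):=\|\Phi_T^*\Phi_T-\Id\|_2$, with $\Delta(\emptyset)=0$, and $\Delta_s:=\max_{|T|\le s}\Delta(T)$.
\end{defi}

The function $\Delta(T)$ increases with $T$. The norm of a Hermitian block matrix is at most the largest row sum of its block norms, so
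\begin{equation}\label{eq:gersh}
\Delta_{q+1}\le\mu_I+q\mu_B .
\end{equation}
For $\delta\in(0,1)$ and $\varepsilon\in[0,1]$, define
\begin{equation}\label{eq:edges}
\lambda_\pm:=\Big(\sqrt{(1-\delta)(1\pm\varepsilon)}\pm\sqrt{\delta(K-1\mp\varepsilon)}\Big)^2,
\end{equation}
except that $\lambda_-:=0$ if $\delta K>1-\varepsilon$, and $\lambda_+:=K$ if $(1-\delta)K<1+\varepsilon$.

\begin{thm}\label{thm:sharp}
Let $\delta=k/r$, let $q\ge1$ be an integer, and suppose that $\Delta_{q+1}\le\varepsilon\le1$. If $a<b$, $a\le\lambda_-$, and $\lambda_+\le b$, then for every $u>0$,
\begin{equation}\label{eq:tail}
\prob\left(\Big\|X^*X-\frac{a+b}2\,\Id\Big\|_2\ge\frac{b-a}2\cosh u\right)\le8km\,e^{-2qu}.
\end{equation}
If $S$ is instead a $\delta$-Bernoulli set, for any $\delta\in(0,1)$, the same holds with right-hand side $4\delta p\,e^{-2qu}$.
\end{thm}

\begin{rem}
One may always take $[a,b]=[1-\gamma,1+\gamma]$, where
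\begin{equation}\label{eq:gamma}
\gamma:=\varepsilon+2\sqrt{(1+\varepsilon)\delta K}+\delta K .
\end{equation}
This follows by expanding the squares in \eqref{eq:edges} and using $\delta\le\delta K$. In the two exceptional cases we have $1-\gamma<0$ and $K<1+\varepsilon+\delta K$, respectively.
\end{rem}

Thus, if \emph{all} sets of about $\log p$ blocks are well conditioned, then so are \emph{almost all} sets of about $r/K$ blocks. The next theorem, proved in Appendix~\ref{app:opt}, shows that this is sharp in three respects.

\begin{thm}\label{thm:opt}
(i) For every dictionary and every $k\ge3r/K$,
\[
\prob\big(\|X\|_2^2\le3/2\big)\le4(1+\mu_I)\,\frac{r}{kK}.
\]

(ii) For every $\delta\in(0,1)$ there are tight frames with $m=1$, $K\le2$, $p\to\infty$, and $\mu_B=(2+o(1))\log(2/\delta)/\log p$ such that, for $k=\lceil\delta p\rceil$, the matrix $X^*X$ is singular with probability tending to one.

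(iii) Consider tight frames with $r\to\infty$, $n/p\to\alpha\in(0,1)$, and $\mu_I+\mu_B\log p\to0$. If $k/r\to\delta\in(0,\alpha)$, then in probability
\[
\sigma_{\min}(X)\to\sqrt{1-\delta}-\sqrt{\delta(\alpha^{-1}-1)},\qquad
\sigma_{\max}(X)\to\sqrt{1-\delta}+\sqrt{\delta(\alpha^{-1}-1)},
\]
except that the second limit is $\alpha^{-1/2}$ when $\alpha+\delta>1$.
\end{thm}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:sharp}}
Let $W$ be a $\delta$-Bernoulli set with indicators $\zeta_1,\dots,\zeta_r$, and let $R=\mathrm{diag}(\zeta)\otimes\Id_m$. We first test $\Phi_W$ only on vectors that depend on $\zeta$ through a polynomial of low degree. The following lemma is proved in Appendix~\ref{app:low}.

\begin{lem}\label{lem:low}
Suppose that $\Delta_{q+1}\le\varepsilon\le1$. Let $F:\{0,1\}^r\to\C^p$ be a polynomial of degree at most $q+1$ whose $i$th block vanishes whenever $\zeta_i=0$. Then
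\[
\lambda_-\,\E\|F\|_2^2\le\E\|\Phi F\|_2^2\le\lambda_+\,\E\|F\|_2^2 .
\]
\end{lem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
Let $\widetilde G=(2G-(a+b)\Id)/(b-a)$, and let $Y$ be its principal submatrix on the blocks in $W$. Take a real polynomial $f$ of degree at most $q$. The matrix $f(R\widetilde G)R$ equals $f(Y)$ padded with zeros. Its columns have degree at most $q+1$ in $\zeta$ and vanish outside $W$. Summing Lemma~\ref{lem:low} over these columns gives
\begin{equation}\label{eq:pos}
\E\tr\big[(\Id\pm Y)f(Y)^2\big]\ge0 .
\end{equation}
The Chebyshev polynomials $\mathsf T_q$ and $\mathsf U_{q-1}$ satisfy
\[
1-\mathsf T_q^2=(1-x^2)\mathsf U_{q-1}^2
=\tfrac12(1+x)\big((1-x)\mathsf U_{q-1}\big)^2+\tfrac12(1-x)\big((1+x)\mathsf U_{q-1}\big)^2 .
\]
Both squared polynomials on the right have degree $q$. Hence \eqref{eq:pos} yields
\[
\E\tr\mathsf T_q(Y)^2\le m\,\E|W|=\delta p .
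\]
If $\|Y\|_2\ge\cosh u$, then $\tr\mathsf T_q(Y)^2\ge\cosh^2(qu)\ge e^{2qu}/4$. Markov's inequality proves the Bernoulli statement.

We pass to $S$ by the usual Poissonization argument \cite{CP,BDC}. Let $\mathcal E$ be a family of sets closed under taking supersets. Then $\prob(W\in\mathcal E\mid|W|=\ell)$ is nondecreasing in $\ell$. For $\delta=k/r$, the integer $k$ is a median of $|W|$, so
\begin{equation}\label{eq:poisson}
\prob(S\in\mathcal E)\le2\,\prob(W\in\mathcal E).
\end{equation}
The event in \eqref{eq:tail} is of this kind, which completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The first claim is trivial if $\mu_B=0$ or $\mu_B>1/12$. Otherwise take $q=\lfloor1/(12\mu_B)\rfloor$. By \eqref{eq:gersh} we may take $\varepsilon=1/6$, and $\delta K\le1/100$ gives $\gamma<2/5$ in \eqref{eq:gamma}. Choose $u=\log2$, so that $\cosh u=5/4$. Then
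\[
\prob(\Delta(S)>1/2)\le8km\,4^{-q}\le32km\,4^{-1/(12\mu_B)} .
\]
Under the BIC this is at most $p^{1-5\log4}\le p^{-5}$, because $32km\le p$.
\end{IEEEproof}

\subsection{Discussion}
The gain over \eqref{eq:old} can be polynomial. Let $\Phi$ be the union of the standard and Walsh--Hadamard bases, both indexed by $\mathbb F_2^d$, with $n=2^d$. Take two mutually orthogonal subspaces of $\mathbb F_2^d$ with $m$ elements each, and split the two bases into their respective cosets. Every cross block has rank one, so $K=2$, $\mu_I=0$, $\mu_B=m/\sqrt n$, and $\overline{\mu}_B^2\ge m^2/(2n)$. If $m$ is a small multiple of $\sqrt n/\log n$, then \eqref{eq:old} allows $O(\sqrt n)$ columns, whereas Theorem~\ref{thm:main} allows $n/100$.

Theorem~\ref{thm:opt}(iii) applies to all equiangular tight frames with $n/p\to\alpha\in(0,1)$. It therefore determines the extreme eigenvalues for Paley frames, as asked in \cite{MMP} and \cite[Sec.~1.4]{Kunisky}. The obstruction in part (ii) is in the spirit of an example from \cite{BT91}.

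Studying a random matrix through an operator restricted to low degrees is the approach of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti, and Wang \cite{Fock} for Gaussian series; related arguments appear in \cite{SYK,Heidary}. Transferring such Gaussian bounds by universality requires small summands, while $\Phi_i\Phi_i^*$ has norm at least one. The use of Chebyshev polynomials at spectral edges is also well established \cite{FS}. The new ingredient is Lemma~\ref{lem:low}, which says that a low-degree vector supported on $W$ makes a fixed angle with a superposition of vectors having at most $q+1$ nonzero blocks.

\subsubsection{Dependent supports}
Independence can be dropped at the cost of constants. Call a random set $A\subset[r]$ \emph{$(M,\delta)$-spread} if $\prob(T\subset A)\le M\delta^{|T|}$ for every $T\subset[r]$.

\begin{thm}\label{thm:spread}
Let $A$ be $(M,\delta)$-spread with $0<\delta K<1/20$. If $q\ge1$ is an integer and $\Delta_{q+1}\le\varepsilon\le1$, then
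\[
\prob\big(\Delta(A)>4\varepsilon+65\sqrt{\delta K}\big)\le8Mp\,4^{-q}.
\]
\end{thm}

The proof, in Appendix~\ref{app:spread}, is a variant of the minimal-fragment argument of Park and Pham for selector processes \cite{PP}, as developed in \cite{BMM,Pham}. A related comparison between spread and product measures appears in \cite{FW}.

\section{Application: Recovery of Block-Sparse Signals from Noiseless Measurements}\label{sec:rec}
Better conditioning does not by itself improve the known recovery guarantees, because the least-squares dual certificate loses its own factor of $\log p$ in a union bound. Theorem~\ref{thm:spread} allows us to build a different certificate.

\subsection{Problem Formulation}
Let $\beta\in\R^p$ be supported on the blocks of the uniformly random $k$-set $S$. We say that $\beta$ is \emph{recovered} if it is the unique solution of
\[
\min_{\bar\beta\in\R^p}\|\bar\beta\|_{2,1}\quad\text{subject to}\quad\Phi\bar\beta=\Phi\beta .
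\]

\subsection{Main Result and Discussion}
\begin{thm}\label{thm:rec}
There is an absolute constant $c>0$ with the following property. Suppose that
\[
\mu_I\le\frac12,\qquad\mu_B\le\frac{c}{\sqrt L\,\log p},\qquad k\le\frac{c\,r}{LK},
\]
where $L$ is specified below.

(a) If $L=m+\log K$, then with probability at least $1-p^{-5}$, every $\beta$ supported on $S$ is recovered.

(b) Let $L=1+(\log K)/m$. Suppose that, given $S$, the directions $\beta_i/\|\beta_i\|_2$, $i\in S$, are independent and uniform on the sphere. Then $\beta$ is recovered with probability at least $1-p^{-5}$.
\end{thm}

The proof is in Appendix~\ref{app:rec}. For tight frames, part (b) requires $k(m+\log(p/n))\le cn$, which is the scaling known for Gaussian matrices. For $m=1$, part (a) gives $k\le cn/\log(ep/n)$ with arbitrary signs, while \cite[Theorem~2]{BDC} gives $k\le cn/\log p$ with random signs. Theorem~\ref{thm:rec} does not contain that result in every regime. In part (a), the coherence condition is stricter when $\log K\gg m$, and the range of $k$ can be smaller for non-tight dictionaries with $m\gg\log p$.

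A complex dictionary is a real one with $m=2$ and $\mu_I=0$. Part (a) therefore shows that recovery from spikes and sines needs neither a logarithmic loss nor random signs, two questions raised by Cand\`es and Romberg \cite[Sec.~7]{CR}.

The closest earlier result is due to Chen, Zhang, Ji, Dong, and Liu \cite{Chen}. They obtain linear sparsity on random supports when $\Phi$ consists of a fixed fraction of randomly chosen rows of a bounded unitary matrix. Their construction uses the randomness of the rows, while our dictionary is deterministic. We borrow their passage from Gaussian vectors to the null space property in the last step of part (a).

\section{Conclusion}\label{sec:conc}
Under block incoherence, the number of random blocks that stay well conditioned has order exactly $r/\|\Phi\|_2^2$. For tight frames, the limiting extreme singular values depend only on the aspect ratios. Two questions remain about recovery: whether the factor $m$ in Theorem~\ref{thm:rec}(a) is needed, and whether its unoptimized constant can be replaced by the Gaussian phase transition.

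\appendices

\section{Proof of Lemma~\ref{lem:low}}\label{app:low}
Give the functions $\{0,1\}^r\to\C^p$ the inner product $\langle F,F'\rangle=\E[F^*F']$, with norm $\|\cdot\|$. Matrices act on them pointwise. The scalar functions
\[
\chi_U=\prod_{i\in U}\frac{\zeta_i-\delta}{\sqrt{\delta(1-\delta)}},\qquad U\subset[r],
\]
form an orthonormal basis, so $F=\sum_U\widehat F(U)\chi_U$. Let $\Pi$ be the orthogonal projection that keeps the $i$th block of $\widehat F(U)$ exactly when $i\in U$. Equivalently, $(\Pi F)_i=F_i-\E_iF_i$, where $\E_i$ averages over $\zeta_i$.

Let $F$ be as in the lemma, with $\|F\|=1$. We can write $F_i=\zeta_if_i$, where $f_i$ does not depend on $\zeta_i$. Then
\[
\E\|\E_iF_i\|_2^2=\delta^2\,\E\|f_i\|_2^2=\delta\,\E\|F_i\|_2^2 .
\]
Summing over $i$ gives $\|F-\Pi F\|^2=\delta$. Hence
\[
F=\sqrt{1-\delta}\,y+\sqrt\delta\,x,\qquad y:=\Pi F/\sqrt{1-\delta},
\]
with $x$ and $y$ orthonormal. Each $\widehat y(U)$ is supported on the blocks in $U$, and it vanishes if $|U|>q+1$. By Parseval's identity,
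\begin{equation}\label{eq:sparse}
\langle y,Gy\rangle=\sum_U\|\Phi\widehat y(U)\|_2^2\in[1-\varepsilon,1+\varepsilon].
\end{equation}

Next, let $B$ be any matrix with $0\preceq B\preceq K\Id$, and put $t=\langle y,By\rangle$. We claim that
\begin{equation}\label{eq:psi}
\langle F,BF\rangle^{1/2}\ge\psi(t):=\sqrt{(1-\delta)t}-\sqrt{\delta(K-t)} .
\end{equation}
This is clear if $t=0$. Otherwise, Bessel's inequality and $B^2\preceq KB$ give
$|\langle x,By\rangle|^2\le\|By\|^2-t^2\le t(K-t)$. The Cauchy--Schwarz inequality then gives
\[
\langle F,BF\rangle^{1/2}\sqrt t\ge|\langle F,By\rangle|\ge\sqrt{1-\delta}\;t-\sqrt{\delta t(K-t)},
\]
which is \eqref{eq:psi}.

The function $\psi$ increases on $[0,K]$ and is nonnegative for $t\ge\delta K$. If $\delta K\le1-\varepsilon$, take $B=G$ and use \eqref{eq:sparse} to get
\[
\langle F,GF\rangle\ge\psi(1-\varepsilon)^2=\lambda_- .
\]
If $(1-\delta)K\ge1+\varepsilon$, take $B=K\Id-G$ to get
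\[
\langle F,GF\rangle\le K-\psi(K-1-\varepsilon)^2=\lambda_+ .
\]
The exceptional cases follow from $0\preceq G\preceq K\Id$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
\emph{Part (i).} Let $v$ be a top left singular vector of $\Phi$ and $w_i=\|\Phi_i^*v\|_2^2$. Then $\sum_iw_i=K$ and $w_i\le1+\mu_I$. The sum $\sum_{i\in S}w_i$ is at most $\|X\|_2^2$ and has mean $kK/r\ge3$. The indicators of $S$ are negatively correlated, so its variance is at most $(1+\mu_I)kK/r$. Chebyshev's inequality gives the claim.

\emph{Part (ii).} The $d+1$ unit vertices of a regular simplex in $\R^d$ sum to zero. They form a tight frame with $K=1+1/d$ and coherence $1/d$. Take the orthogonal direct sum of $N=\lceil(2/\delta)^{2d}\rceil$ copies and let $d\to\infty$. Then $p=N(d+1)$, and $\mu_B=1/d$ is as stated. A $(\delta/2)$-Bernoulli set contains a whole simplex with probability at least $1-\exp(-N(\delta/2)^{d+1})\to1$. With probability tending to one it also has at most $k$ elements, and on that event it can be coupled to lie inside $S$.

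\emph{Part (iii).} Let $\ell_-$ and $\ell_+$ be the squares of the claimed limits. Choose $q$ with $q/\log p\to\infty$ and $q\mu_B\to0$. By \eqref{eq:gersh} we may take $\varepsilon\to0$, so $\lambda_\pm\to\ell_\pm$. Apply Theorem~\ref{thm:sharp} with any fixed small $u$. It shows that, with probability tending to one, the spectrum of $X^*X$ lies in any given neighborhood of $[\ell_-,\ell_+]$.

To show that the edges are reached, we use \cite[Theorem~1.5]{Kunisky}. Let $P,Q$ be random $p\times p$ orthogonal projections such that
\[
\tfrac1p\E\tr P\to\delta,\qquad\tfrac1p\E\tr Q\to\alpha,\qquad
\tfrac1p\E\tr\big((P-\delta\Id)(Q-\alpha\Id)\big)^j\to0\quad(j\ge1).
\]
That theorem states that the mean spectral distribution of $PQP$ converges in moments to the MANOVA law. This law has positive density between the points $(\sqrt{\alpha(1-\delta)}\pm\sqrt{\delta(1-\alpha)})^2$, and it has an atom at $1$ if $\alpha+\delta>1$.

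We take $P=R$, for a $(k/r)$-Bernoulli set $W$, and $Q=G/K$. Only the last condition needs proof. Put $D=R-(k/r)\Id$ and $H=G-\Id$, so that $\|HD\|_2\le K$. In the notation of Appendix~\ref{app:low}, let $\mathcal F_j$ consist of the functions with $\widehat F(U)=0$ unless $|U|=j$. Then:
\begin{itemize}
\item $D$ maps $\mathcal F_j\cap\ker\Pi$ into $\mathcal F_{j+1}\cap\operatorname{ran}\Pi$;
\item $H$ and $\Pi$ preserve $\mathcal F_j$, and $\Pi H\Pi$ has norm at most $\Delta_j$ there.
\end{itemize}
Start from a constant unit vector $F^{(0)}$, and set $F^{(j+1)}=(\Id-\Pi)HDF^{(j)}$. Then $F^{(j)}\in\mathcal F_j\cap\ker\Pi$ and $\|HDF^{(j)}-F^{(j+1)}\|\le K^j\Delta_{j+1}$. Telescoping gives $\|(HD)^jF^{(0)}-F^{(j)}\|\le jK^{j-1}\Delta_j$. Since $\E F^{(j)}=0$ for $j\ge1$,
\[
\big|\tfrac1p\E\tr(HD)^j\big|\le jK^{j-1}\Delta_j\to0 .
\]
This is the required condition, because $P-\delta\Id=D+o(1)\Id$ and $Q-\alpha\Id=H/K+o(1)\Id$.

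Fix an open interval $J\subset(0,\infty)$ containing $\ell_-$ or $\ell_+$, and let $N_J(T)$ count the eigenvalues of $\Phi_T\Phi_T^*$ in $J$. We have shown that $\liminf\E N_J(W)/p>0$. Changing one index is a perturbation of rank at most $m$, so it changes $N_J/p$ by at most $2/r$. The Efron--Stein inequality gives $\operatorname{Var}(N_J(W)/p)=O(1/r)$. Moreover, $W$ and $S$ can be coupled to differ in at most $\sqrt r$ indices on average. Hence $N_J(S)>0$ with probability tending to one. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:spread}}\label{app:spread}
\begin{lem}\label{lem:compare}
Let $A$ be $(M,\delta)$-spread, and let $W$ be $\rho$-Bernoulli with $\rho=20\delta\in(0,1)$. For every $\theta>0$,
\[
\prob(\Delta(A)>3\theta)\le2M\,\prob(\Delta(W)>\theta).
\]
\end{lem}
\begin{IEEEproof}
Take $A$ and $W$ independent, and let $\mathcal B=\{B\subset[r]:\Delta(B)>3\theta\}$. For each $B\in\mathcal B$, fix a unit eigenvector $x$ of $H_B=\Phi_B^*\Phi_B-\Id$ whose eigenvalue $\lambda$ has modulus $\Delta(B)$. Order $B$ by nonincreasing $\|x_i\|_2$. For $\ell\ge0$, let $B[\ell]$ be the first $4\ell+3$ elements of $B$, or all of $B$ if it has fewer. Put $B[-1]=\emptyset$.

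For an integer $t\ge0$, call $Z\subset[r]$ \emph{$t$-rich} if some $B\in\mathcal B$ satisfies
\[
|B[\ell]\setminus Z|\le\ell-t\qquad\text{for all }\ell\ge t .
\]
Fix one such witness $B_{Z,t}$ for each $t$-rich $Z$. Note that $B_{Z,t}[t]\subset Z$.

\emph{Step 1: a $t$-rich set has $\Delta(Z)>\theta$.} Let $B=B_{Z,t}$. Then $|B[\ell]\setminus Z|\le\ell$ for all $\ell\ge0$, so the $j$th element of $B\setminus Z$ has position at least $4j$ in $B$. The restriction $z$ of $x$ to $B\setminus Z$ therefore has $s:=\|z\|_2^2\le1/4$. Now $x-z$ is supported in $Z$, its squared norm is $1-s$, and
\[
|(x-z)^*H_B(x-z)|=|\lambda(1-2s)+z^*H_Bz|\ge(1-3s)\Delta(B).
\]
Hence $\Delta(Z)\ge\frac{1-3s}{1-s}\Delta(B)\ge\Delta(B)/3>\theta$.

\emph{Step 2: a minimal fragment.} Fix outcomes $A\in\mathcal B$ and $W$. Call a pair $(t,B)$, with $t\ge0$ and $B\in\mathcal B$, \emph{admissible} if
\[
B[t]\subset W\cup A\qquad\text{and}\qquad|B[\ell]\setminus W|\le\ell\quad\text{for all }\ell\ge t .
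\]
The pair $(r,A)$ is admissible. Let $t$ be the smallest value that occurs in an admissible pair. For this $t$, every admissible $(t,B)$ satisfies
\begin{equation}\label{eq:fragment}
|B[t]\setminus W|=t\qquad\text{and}\qquad B[t]\setminus W\subset B[t-1].
\end{equation}
This is immediate if $t=0$. If $t\ge1$, then $(t-1,B)$ is not admissible. That forces $|B[t-1]\setminus W|\ge t$, while $|B[t]\setminus W|\le t$, and \eqref{eq:fragment} follows.

Choose one admissible $(t,B)$, and set $T=B[t]\setminus W$ and $Z=W\cup T$. Then $T\subset A$ and $|T|=t$, and $B$ shows that $Z$ is $t$-rich. The pair $(t,B_{Z,t})$ is also admissible, since $Z\subset W\cup A$ and $|Z\setminus W|=t$. By \eqref{eq:fragment}, the set $B_{Z,t}[t]\setminus W$ has $t$ elements. It is contained in $T$, so it equals $T$. Using \eqref{eq:fragment} again, $T\subset B_{Z,t}[t-1]$.

\emph{Step 3: counting.} Whenever $A\in\mathcal B$, we have found $t$, a $t$-rich set $Z$, and a $t$-subset $T$ of $B_{Z,t}[t-1]$ such that $W=Z\setminus T$ and $T\subset A$. Given $t$ and $Z$, there are at most $\binom{4t}t\le(256/27)^t\le10^t$ choices of $T$. For each of them, $\prob(W=Z\setminus T)\le\rho^{-t}\prob(W=Z)$. Independence and Step 1 give
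\[
\prob(A\in\mathcal B)\le\sum_{t\ge0}M\Big(\frac{10\delta}\rho\Big)^t\prob(W\text{ is $t$-rich})\le2M\,\prob(\Delta(W)>\theta).
\]
\end{IEEEproof}

To prove Theorem~\ref{thm:spread}, let $\gamma$ be given by \eqref{eq:gamma} with $\rho=20\delta$ in place of $\delta$. Since $\rho K<1$, we have $\gamma\le\varepsilon+(2\sqrt2+1)\sqrt{20\delta K}$. Put $\theta=5\gamma/4$, so that $3\theta\le4\varepsilon+65\sqrt{\delta K}$. Theorem~\ref{thm:sharp} with $u=\log2$ gives $\prob(\Delta(W)>\theta)\le4p\,4^{-q}$, and Lemma~\ref{lem:compare} finishes the proof. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:rec}}\label{app:rec}
We first interpolate Gaussian data on the support by a random walk that freezes each constraint as it becomes tight. This device comes from the work of Lovett and Meka on discrepancy \cite{LM}. The frozen set depends on the support, but we show that it is spread.

\begin{lem}\label{lem:walk}
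Let $0<\theta\le1/2$, and set
\[
\delta_0=\frac{\theta^2}{10^5K},\qquad\tau=8\theta\sqrt{m\log5+\log(2/\delta_0)} .
\]
Suppose that $\mu_I\le1/2$, $\mu_B\le\theta/(200\log p)$, and $1\le k\le\delta_0r/2$. Let $S$ be either a uniform $k$-set or a $(k/r)$-Bernoulli set, and let $g\sim\mathcal N(0,\Id_p)$ be independent of $S$. With probability at least $1-p^{-10}$, the matrix $\Phi_S$ is injective and
\[
g_S\in\mathcal C_S:=\big\{\Phi_S^*h:\ h\in\R^n,\ \|\Phi_j^*h\|_2\le2\tau\text{ for all }j\notin S\big\}.
\]
\end{lem}
\begin{IEEEproof}
Let $\Gamma_i=(\Phi_i^*\Phi_i)^{1/2}$ and $\Psi_i=\Phi_i\Gamma_i^{-1}$. We have $\|\Gamma_i^{-1}\|_2\le\sqrt2$ and $\|\Gamma_i\|_2\le\sqrt{3/2}$. The dictionary $\Psi$ has orthonormal blocks, inter-block coherence at most $2\mu_B$, and $\|\Psi\|_2^2\le2K$. Within this proof, $\Delta$ refers to $\Psi$.

\emph{Step 1: the walk.} Fix a large integer $N$. Start with $h=0$ and $A=S$, and repeatedly carry out the first of the following rules that applies.
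\begin{enumerate}
\item If $\Delta(A\cup\{j\})>\theta$ for some $j\in[r]$, stop and declare failure.
\item If $\|\Psi_j^*h\|_2\ge\tau$ for some $j\notin A$, add the least such $j$ to $A$.
\item If fewer than $N$ moves have been made, make a move as follows. Draw independent uniform $\xi_i\in\{\pm1\}^m$ for $i\in S$. Put $w_i=\Gamma_i^{-1}\xi_i/\sqrt N$ for $i\in S$ and $w_i=0$ for $i\in A\setminus S$. Add $\Psi_A(\Psi_A^*\Psi_A)^{-1}w$ to $h$.
\item Stop and declare success.
\end{enumerate}
A move adds $\xi/\sqrt N$ to $\Phi_S^*h$ and leaves $\Psi_j^*h$ unchanged for $j\in A\setminus S$. Its length is at most $2\sqrt{p/N}$. Thus, for large $N$,
\begin{equation}\label{eq:overshoot}
\|\Phi_j^*h\|_2\le\sqrt{3/2}\,\big(\tau+2\sqrt{p/N}\big)\le2\tau\qquad(j\notin S)
\end{equation}
throughout the walk. Let $A_*$ and $h_*$ be the final values. Since rule 1 is checked before every addition, $\Delta(A_*)\le\theta$ whenever $A_*\ne S$, even on failure.

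\emph{Step 2: $A_*$ is spread.} Condition on $S$, and fix a nonempty $T$ disjoint from $S$. Fix a $1/2$-net of the unit sphere of $\R^m$ with at most $5^m$ points. If $T\subset A_*$, then $\|\Psi_j^*h_*\|_2\ge\tau$ for all $j\in T$. Hence some tuple $v=(v_j)_{j\in T}$ of net points satisfies $\langle\Psi_Tv,h_*\rangle\ge\tau|T|/2$.

For fixed $v$, the $t$th move changes $\langle\Psi_Tv,h\rangle$ by
\[
\big\langle(\Psi_A^*\Psi_A)^{-1}\Psi_A^*\Psi_{T\setminus A}v_{T\setminus A},\,w\big\rangle=:\langle c_t,\xi^{(t)}\rangle ,
\]
where $\xi^{(t)}$ denotes the signs of that move and $c_t$ is determined by the past. Set $c_t=0$ after the walk stops. On the event $T\subset A_*$, the matrix $\Psi_A^*\Psi_{T\setminus A}$ is a submatrix of $\Psi_{A_*}^*\Psi_{A_*}-\Id$ at every move, so its norm is at most $\theta$. On that event, $\|c_t\|_2\le2\theta\sqrt{2|T|/N}$ and $\sum_t\|c_t\|_2^2\le8\theta^2|T|$.

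For each $\lambda>0$, the partial sums of $\lambda\langle c_t,\xi^{(t)}\rangle-\lambda^2\|c_t\|_2^2/2$ exponentiate to a supermartingale. Consequently,
\[
\prob\Big(\sum_t\langle c_t,\xi^{(t)}\rangle\ge x,\ \sum_t\|c_t\|_2^2\le s\ \Big|\ S\Big)\le e^{-x^2/(2s)}\qquad(x,s>0).
\]
A union bound over $v$ gives
\[
\prob(T\subset A_*\mid S)\le\big(5^me^{-\tau^2/(64\theta^2)}\big)^{|T|}=(\delta_0/2)^{|T|}.
\]
In both models for $S$, we also have $\prob(T'\subset S)\le(\delta_0/2)^{|T'|}$ for every $T'$. For an arbitrary $T\subset[r]$, summing over the $2^{|T|}$ values of $T\cap S$ yields $\prob(T\subset A_*)\le\delta_0^{|T|}$.

\emph{Step 3: failure is unlikely.} For each $j$, the set $A_*\cup\{j\}$ is $(1/\delta_0,\delta_0)$-spread. Apply Theorem~\ref{thm:spread} to $\Psi$ with $q=\lceil10\log p\rceil$ and $\varepsilon=2q\mu_B\le0.11\theta$. We have $4\varepsilon+65\sqrt{2\delta_0K}\le\theta$ and $p\ge2/\delta_0\ge8\cdot10^5$. Summing over $j$, the walk fails with probability at most $8p^34^{-q}\le p^{-10}/2$. This also bounds the probability that $\Phi_S$ is not injective, since rule 1 then applies at once.

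On success, \eqref{eq:overshoot} shows that $N^{-1/2}\sum_{t\le N}\xi^{(t)}\in\mathcal C_S$. The set $\mathcal C_S$ is closed, because it is the coordinate projection of a closed subset of $\operatorname{ran}\Phi^*$ whose other coordinates are bounded. Regard all $N$ sign vectors as drawn in advance, and let $N\to\infty$. The central limit theorem and the portmanteau theorem, applied for each value of $S$, give $\prob(g_S\notin\mathcal C_S)\le p^{-10}/2$.
\end{IEEEproof}

We now prove Theorem~\ref{thm:rec}. Take $\theta=\eta/\sqrt L$ with $0<\eta\le1/2$. Since $1\le L\le m+\log K$, there is an absolute constant $C$ such that
\[
\tau\le C\eta\sqrt{\log(1/\eta)}\,\sqrt{(m+\log K)/L}.
\]
Fix an absolute $\eta$ so small that $2\tau\le1/100$ in case (a) and $2\tau\le\sqrt m/100$ in case (b). For small $c$, the hypotheses of Lemma~\ref{lem:walk} hold. Note also that $\delta:=k/r\le c$ and $p\ge1/c$.

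\emph{Part (a).} We follow \cite{Chen}, and may assume that $\ker\Phi\ne\{0\}$. Put
\[
\mathcal K=\{v\in\ker\Phi:\|v\|_{2,1}\le1\},\qquad f(x)=\max_{v\in\mathcal K}\sum_ix_i\|v_i\|_2 .
\]
Let $W$ be $\delta$-Bernoulli with indicator $\zeta$, and let $g_1',\dots,g_r'$ be independent standard Gaussian scalars. Symmetrization, followed by the comparison of random signs with Gaussians, gives the first inequality in
\[
\E f(\zeta)-\delta\le\sqrt{2\pi}\,\E\max_{v\in\mathcal K}\sum_{i\in W}g_i'\|v_i\|_2\le\sqrt{2\pi}\,\E\max_{v\in\mathcal K}\langle g_W,v_W\rangle .
\]
The second is the Sudakov--Fernique inequality \cite{Vershynin}: of two centered Gaussian processes, the one with smaller increment variances has the smaller expected supremum. It applies because $|\|v_i\|_2-\|v_i'\|_2|\le\|v_i-v_i'\|_2$.

On the event of Lemma~\ref{lem:walk}, every $v\in\mathcal K$ satisfies
\[
\langle g_W,v_W\rangle=-\sum_{j\notin W}\langle\Phi_j^*h,v_j\rangle\le1/100 .
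\]
Off that event the maximum is at most $\|g\|_2$, which contributes at most $\sqrt p\,p^{-5}$ to the expectation. For small $c$ we obtain $\E f(\zeta)\le1/24$, so a median of $f(\zeta)$ is at most $1/12$.

For $v\in\mathcal K$, the identity $\Phi_i^*\Phi_iv_i=-\sum_{j\ne i}\Phi_i^*\Phi_jv_j$ gives $\|v_i\|_2\le2\mu_B$, and hence $\|v\|_2^2\le2\mu_B$. Thus $f$ is convex and $\sqrt{2\mu_B}$-Lipschitz. By Talagrand's inequality \cite{Talagrand}, a convex $D$-Lipschitz function of independent $[0,1]$-valued variables deviates from a median by $t$ or more with probability at most $4e^{-t^2/(4D^2)}$. Taking $t=1/4$ and using \eqref{eq:poisson},
\[
\prob\big(f(\mathbf 1_S)\ge1/3\big)\le8e^{-1/(128\mu_B)}\le p^{-5}
\]
for small $c$. Outside this event, every nonzero $v\in\ker\Phi$ satisfies $\|v_S\|_{2,1}<\|v_{S^c}\|_{2,1}$. The triangle inequality then gives $\|\beta+v\|_{2,1}>\|\beta\|_{2,1}$ for every $\beta$ supported on $S$.

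\emph{Part (b).} Let $u=(u_i)_{i\in S}$ be the directions of $\beta$. Realize $g_i=\varrho_iu_i$ for $i\in S$, where the $\varrho_i$ are independent chi variables with $m$ degrees of freedom, independent of $(S,u)$. Their common mean $\bar\varrho$ is at least $\sqrt m/2$.

Condition on $(S,u)$, and suppose that $\bar\varrho u\notin\mathcal C_S$. Since $\mathcal C_S$ is closed and convex, some $w$ satisfies $\sup_{z\in\mathcal C_S}\langle w,z\rangle<\langle w,\bar\varrho u\rangle$. The variable $\langle w,g_S\rangle$ is a linear combination of the $\varrho_i$, so it is log-concave, and its mean is $\langle w,\bar\varrho u\rangle$. A real log-concave variable is at least its mean with probability at least $1/e$ \cite[Lemma~5.4]{LV}. Hence $g_S\notin\mathcal C_S$ with conditional probability at least $1/e$.

By Lemma~\ref{lem:walk}, except with probability $(e+1)p^{-10}\le p^{-5}$, the matrix $\Phi_S$ is injective and $\bar\varrho u\in\mathcal C_S$. Then some $h$ satisfies $\Phi_S^*h=u$ and $\|\Phi_j^*h\|_2\le1/50$ for all $j\notin S$. For every nonzero $v\in\ker\Phi$,
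\[
\|\beta+v\|_{2,1}-\|\beta\|_{2,1}\ge\langle u,v_S\rangle+\|v_{S^c}\|_{2,1}\ge\tfrac{49}{50}\|v_{S^c}\|_{2,1}>0,
\]
so $\beta$ is recovered. \hfill\IEEEQED

\end{document}
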